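\documentclass[a4paper,11pt,reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Tropical second main theorem from a pointwise inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T10; Secondary 30D35}

\maketitle

\section{\textbf{Introduction}}

Tropical Nevanlinna theory, initiated by Halburd and Southall
\cite{HS}, relates the growth of a piecewise linear function on the
real line to the corners of its graph. Laine and Tohge \cite{LT}
admitted arbitrary real slopes and proved a second main theorem for
such functions. In this paper, we obtain their theorem from the
definitions by means of one telescoping sum and one inequality between
real numbers.

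\medskip

From the max-plus notation we only need $x\oplus y:=\max(x,y)$,
$x\oslash y:=x-y$ and $1_{\circ}:=0$, so that $1_{\circ}\oslash f=-f$.
We also write $x^{+}:=\max(x,0)$ and $x^{-}:=\max(-x,0)$.

\begin{definition}
A function $f:\mathbb{R}\to\mathbb{R}$ is \emph{tropical meromorphic}
if it is continuous and every bounded interval splits into finitely
many intervals on which $f$ is affine.
\end{definition}

Let $\omega_f(x):=f'(x+)-f'(x-)$. A point $x$ is a \emph{root} of $f$ if
$\omega_f(x)>0$ and a \emph{pole} if $\omega_f(x)<0$, in both cases of
multiplicity $|\omega_f(x)|$. The total multiplicity of the poles in
$(-t,t)$ is denoted by $n(t,f)$, so that $n(t,-f)$ counts the roots.
With the mean value
$$M(r,f):=\tfrac12\bigl(f(r)+f(-r)\bigr),$$
the proximity, counting and characteristic functions are
$$m(r,f):=M(r,f^{+}),\qquad N(r,f):=\frac12\int_0^r n(t,f)\,dt,$$
and $T(r,f):=m(r,f)+N(r,f)$. Finally, $L_f$ is the infimum of the values
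of $f$ at its poles, with $L_f=+\infty$ if there are none.

\medskip

The second main theorem of \cite{LT} comes in two forms: an explicit
inequality involving a shift $f(x+c)$, see \cite[Theorem 5.1]{LT}, and
an asymptotic inequality for functions of hyper-order less than one,
see \cite[Theorem 5.2]{LT}. (All numbers refer to the arXiv text of
October 2009.) The first rests on eight lemmas, and the second needs
the tropical lemma on logarithmic derivatives in addition. Korhonen and
Tohge \cite{KT} approached the subject through tropical holomorphic
curves, and Cao and Zheng \cite{CZ} relaxed the growth condition.
Halonen, Korhonen and Filipuk \cite{HKF} removed that condition
altogether. Theirs is the simplest earlier proof known to us, and the
one closest to ours. For curves and maps into projective space, see
also Wang and Cao \cite{WC} and Huang and Cao \cite{HC}, who combine
pointwise estimates with the Jensen formula.

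\medskip

We first prove the Jensen formula, which takes three lines. We then
state both forms of the second main theorem, the asymptotic one being
the case $c=0$ of the explicit one. The proof, at the end of
Section~\ref{second}, uses neither the Poisson--Jensen formula nor the
first main theorem, and it cites no other result.

\medskip

One point of the statement requires care. The additive constant printed
in \cite[Theorem 5.1]{LT} is too small for certain negative target
values. Our argument yields the optimal constant, and hence proves the
printed inequality for every choice of target values for which it is
true. The asymptotic form is obtained without any restriction. In the
final section, we compare the proof with the earlier ones.

\section{Jensen formula in the tropical setting}

The following formula is due to Halburd and Southall \cite{HS}; for real
slopes, see \cite[Theorem 2.1]{LT}. Both papers deduce it from the
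Poisson--Jensen formula. We integrate the argument principle instead, as
is customary in the complex plane, see e.g.\ \cite[Section 1]{E}.

\begin{theorem}
For every tropical meromorphic function $g$ and every $r>0$,
\begin{equation}\label{jensen}
M(r,g)+N(r,g)=N(r,-g)+g(0).
\end{equation}
\end{theorem}

\begin{proof}
The jumps of $g'$ telescope. Thus, for all but finitely many
$t\in(0,r)$,
$$g'(t)-g'(-t)=\sum_{|x|<t}\omega_g(x)=n(t,-g)-n(t,g).$$
Integrate over $(0,r)$ and divide by two.
\end{proof}

\section{Second main theorem in the tropical setting}\label{second}

Throughout this section, $f$ is a tropical meromorphic function of
arbitrary growth, $q\geq1$, and $a_1\leq\dots\leq a_q<L_f$ are real
numbers. We put
$$K:=(a_2+\dots+a_q)^{-},$$
which means $K=0$ if $q=1$.

\begin{theorem}\label{explicit}
For every $c\in\mathbb{R}$ and every $r>0$,
\begin{equation}\label{main}
\begin{split}
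qT(r,f)\leq{}&\sum_{j=1}^qN\bigl(r,1_{\circ}\oslash(f\oplus a_j)\bigr)
 +T\bigl(r,f(x+c)\bigr)\\
&-N\bigl(r,1_{\circ}\oslash f(x+c)\bigr)
 +m\bigl(r,f(x+c)\oslash f(x)\bigr)\\
&-f(c)+K+\sum_{j=1}^q\max\bigl(f(0),a_j\bigr).
\end{split}
\end{equation}
\end{theorem}

We record the consequences before giving the proof. The first one
contains \cite[Theorem 5.2]{LT}, with no hypothesis on the hyper-order
and no exceptional set.

\begin{theorem}\label{SMT}
For every $r>0$,
\begin{equation}\label{smt}
(q-1)T(r,f)\leq\sum_{j=1}^qN\bigl(r,1_{\circ}\oslash(f\oplus a_j)\bigr)
-N(r,1_{\circ}\oslash f)+C,
\end{equation}
where $C:=K-f(0)+\sum_{j=1}^q\max(f(0),a_j)$. If $f$ is nonconstant,
then any constant is $o\bigl(T(r,f)/r^{\delta}\bigr)$ as $r\to\infty$,
for each $\delta<1$.
\end{theorem}

\begin{proof}
Inequality \eqref{smt} is \eqref{main} with $c=0$. For the last
assertion, it suffices to see that $T(r,f)$ grows at least linearly. If
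$f$ has a pole $b$, then $2N(r,f)\geq|\omega_f(b)|(r-|b|)$. Otherwise,
$f$ is convex and nonconstant, so it lies above a line $\alpha x+\beta$
with $\alpha\neq0$, and $2m(r,f)\geq|\alpha|r+\beta$.
\end{proof}

The next statement contains \cite[Corollary 5.3]{LT}, where the values
of $f$ at its roots are also assumed to be bounded from below.

\begin{corollary}\label{nodef}
For every $r>0$,
\begin{multline*}
qT(r,f)\leq\sum_{j=1}^qN\bigl(r,1_{\circ}\oslash(f\oplus a_j)\bigr)\\
+(a_1+\dots+a_q)^{-}+\sum_{j=1}^q\max\bigl(f(0),a_j\bigr).
\end{multline*}
\end{corollary}

\begin{proof}
Fix $r$, and choose $a_0<a_1$ such that $a_0<f$ on $[-r,r]$. Apply
\eqref{smt} to $a_0,\dots,a_q$. Since $f\oplus a_0=f$ on $[-r,r]$, the
terms containing $a_0$ cancel against $-N(r,1_{\circ}\oslash f)-f(0)$.
\end{proof}

\begin{remark}
The constant $K$ is optimal for every choice of $a_1,\dots,a_q$. Indeed,
for a constant function $f\equiv y$, inequality \eqref{main} reads
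$$qy^{+}\leq y^{+}-y+K+\sum_{j=1}^q\max(y,a_j).$$
Equality holds for $y=a_1$ if $K>0$, and for $y=a_q^{+}$ if $K=0$.

\medskip

In \cite[Theorem 5.1]{LT}, the constant $(2q-1)a_q^{+}$ stands in place
of $K$. That version therefore holds for all admissible $f$ exactly when
$K\leq(2q-1)a_q^{+}$, and then it follows from Theorem~\ref{explicit}.
This is the case, for instance, if at most one $a_j$ is negative.

\medskip

The failure in the remaining cases is not confined to constant
functions. Take $a_1=-3$, $a_2=-2$ and any $c$-periodic $f$ with values
in $[-3/2,-1]$. The printed inequality becomes
$T(r,f)\leq N(r,-f)+f(0)$. By \eqref{jensen}, this says that
$m(r,-f)\leq0$, whereas $m(r,-f)\geq1$. The discrepancy comes from a
sign in the proof of \cite[Lemma 5.6]{LT}, where $-(p-1)a_k$ is
estimated from above by $(p-1)\max_k a_k$. It does not affect the
asymptotic form.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{explicit}]
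Put $g_j:=\max(f,a_j)$. Then
\begin{equation}\label{point}
(q-1)f^{+}+f\leq g_1+\dots+g_q+K,
\end{equation}
because $g_1\geq f$, while $g_2+\dots+g_q+K$ is at least $(q-1)f$ and at
least $0$. Since $a_j<L_f$, we have $g_j=f$ near each pole of $f$, and so
$N(r,f)\leq N(r,g_j)$. Average \eqref{point} over $\pm r$ and add these
$q$ inequalities to get
$$(q-1)T(r,f)+\bigl[M(r,f)+N(r,f)\bigr]
\leq\sum_{j=1}^q\bigl[M(r,g_j)+N(r,g_j)\bigr]+K.$$
Applying \eqref{jensen} to each bracket gives \eqref{smt}, which is the
case $c=0$.

\medskip

For general $c$, put $h(x):=f(x+c)$. By \eqref{jensen}, we have
$m(r,-u)=T(r,u)-N(r,-u)-u(0)$ for $u=f$ and for $u=h$. Averaging
$f^{-}\leq h^{-}+(h-f)^{+}$ over $\pm r$ therefore yields
$$T(r,f)-N(r,-f)-f(0)\leq T(r,h)-N(r,-h)-f(c)+m(r,h-f).$$
The sum of this inequality and \eqref{smt} is \eqref{main}.
\end{proof}

\section{Discussion}

That the growth condition is superfluous, and that the Jensen formula
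for $f\oplus a$ is the underlying reason, is known from \cite{HKF}.
Specialized to continuous functions and constant targets, the route
taken there is as follows.
\begin{itemize}
\item[(i)] The Jensen formula is deduced from the Poisson--Jensen formula.
\item[(ii)] A first main theorem is deduced from it, by estimating
$m(r,f\oplus a)-m(r,f)$ from both sides.
\item[(iii)] The function $m\bigl(r,1_{\circ}\oslash(f\oplus a)\bigr)$
is shown to be bounded.
\item[(iv)] The counting functions $N(r,f\oplus a)$ and $N(r,f)$ are
identified for $a<L_f$.
\end{itemize}
This gives $T(r,f)=N(r,1_{\circ}\oslash(f\oplus a))+O(1)$. To reach
\eqref{smt} with a bounded error, one still has to sum over the targets
and estimate $N(r,1_{\circ}\oslash f)$ separately. (Step (ii) is
reproduced in \cite[Theorem 1.3 and Section 3]{CKW}. Steps (iii) and
(iv) are described from memory and have not been checked against the
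text of \cite{HKF}.)

\medskip

In the present proof, the telescoping sum replaces (i). The single
inequality \eqref{point} replaces (ii), (iii), the summation and the
separate estimate. Of (iv), only the immediate half
$N(r,f)\leq N(r,f\oplus a)$ remains. The gain consists in removing steps
from an argument that was already short, and it brings with it the
explicit form \eqref{main} and its optimal constant, which we have not
seen elsewhere.

\medskip

Pointwise estimates of the type \eqref{point} are used in \cite{WC} and
\cite[Lemma 3.2]{HC}. There they are applied to a reduced representation
by entire functions, and they are proved by the tropical Cramer theorem
and by resultants, respectively. None of this is needed here. The papers
\cite{HKF}, \cite{WC} and \cite{HC} do, of course, treat more general
functions or targets.

\medskip

Finally, the one tool we have used cannot be avoided, since
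Theorem~\ref{SMT} implies \eqref{jensen} in turn. Given $g$ and $r$, we
may take $g$ to be constant on each side of $[-r,r]$, and choose $A$
such that $A\pm g\geq2$. For $f=A\pm g$, $q=2$, $a_1=0$ and $a_2=1$,
inequality \eqref{smt} reads
$$M(r,f)+N(r,f)\leq N(r,-f)+f(0),$$
and the two signs give the two inequalities that make up \eqref{jensen}.
Thus any proof of the second main theorem in this explicit form also
proves the Jensen formula.

\end{document}
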